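\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\br}{\overline\vr}
\newcommand{\bt}{\overline\vt}
\newcommand{\bp}{\overline p}
\newcommand{\bs}{\overline s}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vU}{\mathbf U}
\newcommand{\vf}{\mathbf f}
\newcommand{\vn}{\mathbf n}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ess}{{\rm ess}}
\newcommand{\res}{{\rm res}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\title{Inviscid incompressible limits under mild stratification:
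A short derivation of the Euler--Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that dissipative weak solutions of the
Navier--Stokes--Fourier system on an exterior domain, with ill prepared data,
converge to a regular solution of the Euler--Boussinesq system. The Mach,
Reynolds and P\'eclet numbers are $\ep$, $\ep^{-a}$ and $\ep^{-b}$. The result
is unconditional for $0<a\le 4/3$, $b>0$. Feireisl and Novotn\'y state it for
$0<a<10/3$, but one of their estimates is justified only for $a<4/3$. For
$a>4/3$ we obtain the limit only under an additional condition on the radiative
entropy flux near vacuum.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper revisits the inviscid incompressible limit studied by Feireisl and
Novotn\'y in \cite{FN}, which continued their work \cite{FN13} on the whole
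space. A compressible, viscous and heat conducting fluid fills an exterior
domain $\Omega\subset\mathbb R^3$ with smooth compact boundary. Its density
$\vr$, temperature $\vt$ and velocity $\vu$ obey the scaled
\emph{Navier--Stokes--Fourier system}
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\ep^{-2}\nabla p
 =\ep^a\Div\mathbb S+\ep^{-1}\vr\nabla F,\label{i2}\\
\partial_t(\vr s)+\Div(\vr s\vu)-\ep^b\Div\frac{\kappa(\vt)\nabla\vt}{\vt}
 =\frac1\vt\Big(\ep^{2+a}\mathbb S:\nabla\vu
 +\ep^b\frac{\kappa(\vt)|\nabla\vt|^2}{\vt}\Big).\label{i3}
\end{gather}
Here $p(\vr,\vt)$ is the pressure, $s(\vr,\vt)$ is the specific entropy, and
\[
\mathbb S=\mathbb S(\vt,\nabla\vu)=\mu(\vt)\mathbb D\vu+\lambda(\vt)\Div\vu\,\mathbb I,
\qquad \mathbb D\vu=\nabla\vu+\nabla^t\vu-\tfrac23\Div\vu\,\mathbb I.
\]
The boundary and far field conditions are
\begin{equation}\label{i4}
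\begin{gathered}
\vu\cdot\vn=0,\quad[\mathbb S\vn]_{\rm tan}=0,\quad\nabla\vt\cdot\vn=0
\quad\mbox{on }\partial\Omega,\\
(\vr,\vt,\vu)\to(\br,\bt,0)\quad\mbox{as }|x|\to\infty,
\end{gathered}
\end{equation}
with constants $\br,\bt>0$. The Mach, Froude, Reynolds and P\'eclet numbers are
thus $\ep$, $\ep^{1/2}$, $\ep^{-a}$ and $\ep^{-b}$.

The potential $F(x)=\int m(y)|x-y|^{-1}\,{\rm d}y$ is generated by masses in
$\mathbb R^3\setminus\Omega$. It is understood to be $C^1$ up to the boundary,
as it is for bounded $m$. We use only that
\begin{equation}\label{F}
F\in C^1(\overline\Omega),\qquad |F|\le c(1+|x|)^{-1},\qquad
|\nabla F|\le c(1+|x|)^{-2}.
\end{equation}
The initial data are
\begin{equation}\label{i5}
\vr(0)=\br_\ep+\ep\vr^{(1)}_{0,\ep},\qquad
\vt(0)=\bt+\ep\vt^{(1)}_{0,\ep},\qquad \vu(0)=\vu_{0,\ep},
\end{equation}
where $\br_\ep$ is the equilibrium density of Section \ref{eq}. The target is
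the \emph{Euler--Boussinesq system}
\begin{equation}\label{EB}
\begin{gathered}
\Div\vv=0,\qquad \vv\cdot\vn|_{\partial\Omega}=0,\qquad
\partial_t\vv+\vv\cdot\nabla\vv+\nabla\Pi=-\alpha\theta\nabla F,\\
c_p(\partial_t\theta+\vv\cdot\nabla\theta)=\bt\alpha\,\vv\cdot\nabla F,
\end{gathered}
\end{equation}
with thermal expansion coefficient $\alpha$ and specific heat $c_p$.

The proof in \cite{FN} starts from the relative entropy inequality of
\cite{FN12,JJN}, which belongs to the method of Dafermos \cite{Da}. Its test
functions contain an acoustic wave, as in Masmoudi \cite{Ma}, and the solution
of an $\ep$-dependent transport equation. The remainder is then handled by
compactness for that equation, weak limits in the continuity and momentum
equations, and a chain of cancellations between energy terms. B\v rezina and
M\'acha \cite{BM} use the relative energy, weak limits and dispersive estimates
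for the Euler system of a perfect gas without radiation.

We keep the inequality and the acoustic wave, and change the test functions in
two ways. First, we prescribe the test \emph{pressure} instead of the test
density, and include $\Pi$ in it. Second, we multiply $\vv$ by $1-\ep F/\omega$
(with $F$ regularized), where $\sqrt\omega$ is the speed of sound. This accounts
for the compression of fluid moving through the stratification. The test
functions then solve the compressible Euler system up to errors that are small
in $L^1(0,T;L^2(\Omega))$, and Gronwall's lemma applies directly. No auxiliary
transport equation is solved, no weak limit of the solutions is taken, and the
weak forms of (\ref{i1})--(\ref{i3}) are never used. The dispersive estimate,
which \cite{FN} quotes, is derived in a few lines from the absolute continuity
of the spectrum of the Neumann Laplacian.

These devices have precedents. Pressure is the customary unknown for strong
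solutions, see M\'etivier and Schochet \cite{MS} and Alazard \cite{Al}. The
factor in front of $\vv$ is the anelastic constraint to first order. Chaudhuri
and Perisetti \cite{CP} avoid weak limits, following \cite{FNS}, and use a
Bogovskii corrector in a viscous limit with well prepared data. Cutting off a
wave near the obstacle is a standard tool of scattering theory, and acoustic
decay was used for the incompressible limit in exterior domains by Isozaki
\cite{Is}.

\emph{In one respect our theorem falls short of the statement in \cite{FN}.}
That statement allows $0<a<10/3$, whereas for $a>4/3$ we need an additional
hypothesis. The argument of \cite{FN} does not cover $a>4/3$ either, as
Remark \ref{gap} explains.

Section \ref{v} fixes the setting and Section \ref{m} states the result.
Section \ref{b} gives the uniform bounds, Section \ref{r} constructs the test
functions, and Section \ref{c} concludes the proof.

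\section{Preliminaries, weak solutions to the Navier--Stokes--Fourier system}
\label{v}

Let $e(\vr,\vt)$ be the specific internal energy and $H_\Theta=\vr(e-\Theta s)$.
The \emph{relative entropy} is
\begin{gather*}
\cE_\ep(\vr,\vt,\vu\,|\,r,\Theta,\vU)
 =\int_\Omega\Big(\frac12\vr|\vu-\vU|^2+\frac{E}{\ep^2}\Big)\dx,\\
E=H_\Theta(\vr,\vt)-\partial_\vr H_\Theta(r,\Theta)(\vr-r)-H_\Theta(r,\Theta).
\end{gather*}
\emph{Test functions} are triples $(r,\Theta,\vU)$ of class
$C^1([0,T]\times\overline\Omega)$ such that $r,\Theta>0$,
$(r,\Theta)=(\br_\ep,\bt)$ outside a compact set, $\vU\cdot\vn=0$ on
$\partial\Omega$, and $\vU\in C([0,T];W^{k,2})$,
$\partial_t\vU\in C([0,T];W^{k-1,2})$ for some $k>5/2$. Given such a triple, put
\[
\vw=\vu-\vU,\qquad D_t=\partial_t+\vU\cdot\nabla,\qquad
\hat p=p(r,\Theta),\qquad\hat s=s(r,\Theta),
\]
\[
\vf=D_t\vU+\frac{\nabla\hat p}{\ep^2r}-\frac{\nabla F}{\ep}.
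\]

We use the \emph{dissipative weak solutions} of \cite[Section 2]{FN}. They
satisfy $\vr\ge0$, $\vt>0$, $\vu\in L^2(0,T;W^{1,2}(\Omega))$ and
$\nabla\vt,\nabla\log\vt\in L^2((0,T)\times\Omega)$. They solve
(\ref{i1})--(\ref{i4}) weakly, with (\ref{i3}) relaxed to an inequality. The
last part of the definition, and the only one we need besides this regularity,
is the \emph{relative entropy inequality}: for all test functions and
a.a.\ $\tau\in(0,T)$,
\begin{equation}\label{REI}
\big[\cE_\ep(\vr,\vt,\vu\,|\,r,\Theta,\vU)\big]_{t=0}^{t=\tau}
+\int_0^\tau\cD\dt\le\int_0^\tau(I_1+I_2+I_3+I_4)\dt,
\end{equation}
where
\begin{align*}
\cD&=\int_\Omega\frac\Theta\vt\Big(\ep^a\mathbb S:\nabla\vu
   +\ep^{b-2}\frac{\kappa(\vt)}{\vt}|\nabla\vt|^2\Big)\dx,\\
I_1&=\int_\Omega\Big(\ep^a\mathbb S:\nabla\vU
   +\ep^{b-2}\frac{\kappa(\vt)}{\vt}\nabla\vt\cdot\nabla\Theta\Big)\dx,\\
I_2&=-\int_\Omega\vr\vw\cdot(\vw\cdot\nabla\vU+\vf)\dx,\\
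I_3&=-\frac1{\ep^2}\int_\Omega\Big((p-\hat p)\Div\vU+\vr(s-\hat s)D_t\Theta
   +\frac{\vr-r}{r}D_t\hat p\Big)\dx,\\
I_4&=-\frac1{\ep^2}\int_\Omega\vr(s-\hat s)\,\vw\cdot\nabla\Theta\dx.
\end{align*}
This is the inequality of \cite{FN} with $\vu=\vU+\vw$ substituted and the
integrands regrouped. For the existence of such solutions see \cite{JJN}.

\begin{Remark}
The definition in \cite{FN} prints $r=\br$ outside a compact set. It has to be
read as $r=\br_\ep$, which is how it is used there, because $\br_\ep-\br$ is in
general not square integrable.
\end{Remark}

\subsection{Structural restrictions on the constitutive relations}

The hypotheses are those of \cite{FN}. With $Z=\vr\vt^{-3/2}$ and a radiation
constant $d>0$,
\begin{equation}\label{eos}
\begin{gathered}
p=\vt^{5/2}P(Z)+\frac d3\vt^4,\qquad
\vr e=\frac32\vt^{5/2}P(Z)+d\vt^4,\\
\vr s=\vr S(Z)+\frac{4d}3\vt^3,
\end{gathered}
\end{equation}
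where $P\in C^1[0,\infty)\cap C^3(0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and
\begin{equation}\label{P}
\begin{gathered}
\lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}=P_\infty>0,\qquad
0<\frac{\frac53P(Z)-P'(Z)Z}{Z}<c,\\
S'(Z)=-\frac32\,\frac{\frac53P(Z)-P'(Z)Z}{Z^2},\qquad\lim_{Z\to\infty}S(Z)=0.
\end{gathered}
\end{equation}
These give Gibbs' relation $\vt\,{\rm d}s={\rm d}e+p\,{\rm d}(1/\vr)$, and hence
$\vr^2\partial_\vr s=-\partial_\vt p$. The transport coefficients are of class
$C^1[0,\infty)$ and satisfy
\begin{equation}\label{tr}
\begin{gathered}
c^{-1}(1+\vt)\le\mu(\vt)\le c(1+\vt),\qquad 0\le\lambda(\vt)\le c(1+\vt),\\
c^{-1}(1+\vt^3)\le\kappa(\vt)\le c(1+\vt^3).
\end{gathered}
\end{equation}

\subsection{Target system}

Write $\bp_\vr,\bp_\vt,\bs_\vr,\bs_\vt$ for the partial derivatives of $p$ and
$s$ at $(\br,\bt)$, and set
\[
\alpha=\frac{\bp_\vt}{\br\,\bp_\vr},\qquad
c_p=\bt(\bs_\vt+\alpha^2\bp_\vr),\qquad
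\gamma=\frac{\bt\alpha}{c_p},\qquad
\omega=\frac{c_p\,\bp_\vr}{\bt\,\bs_\vt}>0.
\]
The last equation in (\ref{EB}) reads
$\partial_t\theta+\vv\cdot\nabla\theta=\gamma\vv\cdot\nabla F$. Since
$\br\,\bs_\vr=-\alpha\bp_\vr$, we have
\begin{equation}\label{id}
\bp_\vr/\omega=1+\gamma\br\,\bs_\vr,\qquad \bp_\vt/\omega=\gamma\br\,\bs_\vt.
\end{equation}
A solution of (\ref{EB}) is \emph{regular} on $[0,T]$ if, for some $k>5/2$,
\begin{equation}\label{reg}
\vv,\theta\in C([0,T];W^{k,2}(\Omega)),\qquad
\partial_t\vv,\nabla\Pi\in C([0,T];W^{k-1,2}(\Omega)).
\end{equation}
Then $\vv$, $\theta$, their first derivatives in $t$ and $x$, and $\nabla\Pi$
belong to $C([0,T];L^2\cap C_b(\overline\Omega))$. For $\partial_t\theta$ this
follows from the equation.

\subsection{Equilibrium state}\label{eq}

The density $\br_\ep$ is determined by
$\nabla p(\br_\ep,\bt)=\ep\br_\ep\nabla F$ and $\br_\ep\to\br$ at infinity, that
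is, by $\int_{\br}^{\br_\ep}z^{-1}\partial_\vr p(z,\bt)\,{\rm d}z=\ep F$. For
small $\ep$ it follows that
\begin{equation}\label{p3}
\br_\ep\in C^1(\overline\Omega),\qquad|\br_\ep-\br|\le c\ep|F|.
\end{equation}

\section{Main result}\label{m}

Let $\mathbf H$ be the Helmholtz projection in $L^2(\Omega;\mathbb R^3)$.

\begin{Theorem}\label{T}
Assume (\ref{F}) and (\ref{eos})--(\ref{tr}), and let $a,b>0$. Let
$\vr^{(1)}_{0,\ep}$ and $\vt^{(1)}_{0,\ep}$ be bounded in $L^\infty(\Omega)$, and let
\[
(\vr^{(1)}_{0,\ep},\vt^{(1)}_{0,\ep},\vu_{0,\ep})\to(\vr^{(1)}_0,\vt^{(1)}_0,\vu_0)
\quad\mbox{in }L^2(\Omega).
\]
Let $(\vv,\theta)$ be a regular solution of (\ref{EB}) on $[0,T]$ with initial data
\begin{equation}\label{m6}
\vv_0=\mathbf H[\vu_0],\qquad
\theta_0=\frac{\bt}{c_p}\big(\bs_\vr\vr^{(1)}_0+\bs_\vt\vt^{(1)}_0\big).
\end{equation}
Let $(\vr_\ep,\vt_\ep,\vu_\ep)$ be dissipative weak solutions in
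$(0,T)\times\Omega$ with the data (\ref{i5}). Suppose that either
\begin{itemize}
\item[\rm(A)] $a\le4/3$, or
\item[\rm(B)] $a$ is arbitrary and, for some $\delta>0$,
\[
Y_\ep(t)=\frac1\ep\int_{\{\vr_\ep<\delta\vt_\ep^2\}}\vt_\ep^3|\vu_\ep|\dx\to0
\quad\mbox{in }L^1(0,T).
\]
\end{itemize}
Then, as $\ep\to0$,
\begin{equation}\label{m3}
\esssup_{t\in(0,T)}\|\vr_\ep(t)-\br\|_{L^{5/3}(K)}\le c(K)\ep
\quad\mbox{for every compact }K\subset\overline\Omega,
\end{equation}
and
\begin{equation}\label{m4}
\sqrt{\vr_\ep}\,\vu_\ep\to\sqrt{\br}\,\vv,\qquad\frac{\vt_\ep-\bt}{\ep}\to\theta,
\end{equation}
both in $L^\infty_{\rm loc}((0,T];L^2_{\rm loc}(\overline\Omega))$ and
weakly-$*$ in $L^\infty(0,T;L^2(\Omega))$.
\end{Theorem}

The conclusions are those of \cite[Theorem 3.1]{FN}. The assumption
$\vr^{(1)}_0,\vt^{(1)}_0\in W^{1,2}\cap W^{1,\infty}$ made there is not needed.
The bound (\ref{m3}) requires neither (A) nor (B). Condition (B) holds, for
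instance, if $\vr_\ep\ge\delta\vt_\ep^2$. By (\ref{b3}) below it also holds if
$\ep\vu_\ep\to0$ in $L^1(0,T;L^\infty(\Omega))$.

\begin{Remark}[The range $4/3<a<10/3$]\label{gap}
The restriction on $a$ is used in \cite{FN} only in Section 6.4. There the part
of $I_4$ coming from states far from $(\br,\bt)$, denoted by the subscript
``res'', is said to vanish in the limit if $a<10/3$. The bounds invoked for the
solution are $\int[1+\vr^{5/3}+\vt^4]_\res\dx\le c\ep^2$ and
$\|\vu\|_{L^2(0,T;W^{1,2})}\le c\ep^{-a/2}$. As $\nabla\Theta$ is of order $\ep$,
they bound the radiative contribution by a multiple of
\[
\frac1\ep\int_0^T\big\|[\vt^3]_\res\big\|_{L^{6/5}}\|\vu\|_{L^6}\dt
\le c\,\ep^{-1}\ep^{5/3}\ep^{-a/2}.
\]
This tends to zero for $a<4/3$. The threshold $10/3$ is what results if the
factor $\ep^{-1}$ is left out.

No other use of these bounds can do better. Let $a>4/3$, $x_0\in\Omega$,
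$\ell=\ep^{2/3}/|\log\ep|$, and let $\boldsymbol\phi$ be a smooth vector field
supported in the unit ball. Take
\[
\vr=\br_\ep1_{\{|x-x_0|>\ell\}},\qquad\vt=\bt,\qquad
\vu=\ep\ell^{-3}\boldsymbol\phi\big((x-x_0)/\ell\big).
\]
Then $\cE_\ep(\vr,\vt,\vu\,|\,\br_\ep,\bt,0)\le c|\log\ep|^{-3}\to0$ and
$\ep^a\|\vu\|_{W^{1,2}}^2\le c\ep^{a-4/3}|\log\ep|^5\to0$. Yet
\[
\frac1\ep\int_\Omega[\vr(s-\hat s)]_\res\,\vu\cdot\nabla\theta\dx
\to\frac{4d}3\,\bt^3\,\nabla\theta(x_0)\cdot\int\boldsymbol\phi\dx,
\]
which need not be zero. These fields are not solutions. They show that the step
in question does not follow from the bounds cited for it, but they do not
disprove the theorem of \cite{FN}. We do not know whether (\ref{m4}) holds for
$4/3<a<10/3$ without (B).
\end{Remark}

In the proof we drop the index $\ep$ on the solution and write $\|\cdot\|_q$ for
the norm of $L^q(\Omega)$. Constants $c$ are independent of $\ep$ and of the
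regularization parameter $\eta\in(0,1)$ introduced in Section \ref{r}. Constants
$C$ may depend on $\eta$, but not on $\ep$. All estimates are meant for $\ep$
small, depending on $\eta$.

\section{Uniform bounds}\label{b}

As in \cite{FN09}, let $[h]_\ess$ be $h$ times the indicator function of the set where
\[
(\vr,\vt)\in\mathcal K=[\br/2,2\br]\times[\bt/2,2\bt],
\]
and let $[h]_\res=h-[h]_\ess$. The following lemma is standard
(cf.\ \cite{FN09}). We include its proof.

\begin{Lemma}\label{L1}
For $(r,\Theta)$ in a fixed compact subset of the interior of $\mathcal K$,
\begin{equation}\label{b1}
c^{-1}E\le\big[(\vr-r)^2+(\vt-\Theta)^2\big]_\ess
+\big[1+\vr^{5/3}+\vt^4\big]_\res\le cE.
\end{equation}
Moreover,
\begin{equation}\label{b2}
p+\vr e+\vr s\le c(1+\vr^{5/3}+\vt^4),\qquad\vr S(Z)^2\le c(\vr+\vt^{3/2}).
\end{equation}
\end{Lemma}

\begin{proof}
The hypotheses on $P$ and $S$ give $P\le c(Z+Z^{5/3})$ and
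$0\le S\le c(1+[\log(1/Z)]^+)\le c(1+Z^{-1/2})$. This proves (\ref{b2}).

The function $P/Z^{5/3}$ decreases to $P_\infty$, so
$P'\ge\frac53P_\infty Z^{2/3}-c$. Together with $P'>0$ this gives
$\partial_\vr p\ge c^{-1}\vr^{2/3}$. Also $\vr\,\partial_\vt s\ge4d\vt^2$. By
Gibbs' relation,
\begin{align*}
E&=\int_r^\vr(\vr-z)\frac{\partial_\vr p(z,\Theta)}{z}\,{\rm d}z
  +\int_\Theta^\vt(z-\Theta)\,\vr\,\partial_\vt s(\vr,z)\,{\rm d}z\\
 &\ge c^{-1}\Big((\vr-r)^2(1+\vr)^{-1/3}+(\vt-\Theta)^2(1+\vt^2)\Big).
\end{align*}
This yields the right inequality in (\ref{b1}). The left one follows from the
same formula for $E$ on $\mathcal K$, and from (\ref{b2}) outside $\mathcal K$.
\end{proof}

For the test functions $(\br_\ep,\bt,0)$ the right-hand side of (\ref{REI})
vanishes, and the initial relative entropy is bounded by Lemma \ref{L1}.
Therefore, for a.a.\ $t$,
\begin{equation}\label{b3}
\|\sqrt\vr\,\vu\|_2^2+\frac1{\ep^2}\int_\Omega\Big([\vr-\br_\ep]_\ess^2
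+(\vt-\bt)^2+[1+\vr^{5/3}+\vt^4]_\res\Big)\dx\le c.
\end{equation}
With (\ref{p3}) this proves (\ref{m3}).

We shall use Korn's inequality
$\|\vu\|_{W^{1,2}}\le c(\|\mathbb D\vu\|_2+\|\vu\|_2)$. It holds on bounded
Lipschitz domains of $\mathbb R^3$ \cite[Chapter 10]{FN09} and, by Plancherel's
theorem, on $\mathbb R^3$. A partition of unity then gives it on $\Omega$. By
(\ref{b3}),
\[
\|\vu\|_2\le c\|\sqrt\vr\,\vu\|_2+\|[1]_\res\|_3\|\vu\|_6\le c+c\ep^{2/3}\|\vu\|_6.
\]
Since $\|\vu\|_6\le c\|\vu\|_{W^{1,2}}$, the last term can be absorbed, and
\begin{equation}\label{b4}
\|\vu\|_6\le c(1+\|\mathbb D\vu\|_2).
\end{equation}

\section{Acoustic equation and test functions}\label{r}

\subsection{Initial data and regularization}

Put $\Psi_*=(\bp_\vr\vr_0^{(1)}+\bp_\vt\vt_0^{(1)})/\br$. Then (\ref{m6}) and
$\br\,\bs_\vr=-\alpha\bp_\vr$ give
\begin{equation}\label{split}
\vt^{(1)}_0=\theta_0+\gamma\Psi_*.
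\end{equation}

Every gradient in $L^2(\Omega)$ is an $L^2$ limit of gradients of functions in
$C_c^\infty(\overline\Omega)$. To see this, subtract from the potential its mean
over $\{L<|x|<2L\}$, cut off in that shell, apply Poincar\'e's inequality, and
smooth. Fix $\eta\in(0,1)$. Using also a partition of unity in time, choose
$F_\eta\in C_c^\infty(\overline\Omega)$ and
$\Pi_\eta\in C_c^\infty([0,T]\times\overline\Omega)$, and let $\theta_\eta$ be
$\theta$ times a spatial cut-off at a large radius, so that for all $t\in[0,T]$
\begin{equation}\label{app}
\begin{gathered}
\|\nabla(F_\eta-F)\|_2+\|\nabla(\Pi_\eta-\Pi)\|_2
+\|\theta_\eta-\theta\|_{W^{1,2}}+\|\partial_t(\theta_\eta-\theta)\|_2\le\eta,\\
\|\nabla\theta_\eta\|_\infty\le c.
\end{gathered}
\end{equation}

Let $\Delta_N$ be the Neumann Laplacian in $L^2(\Omega)$ and
$B=\sqrt{-\omega\Delta_N}$. Choose $\Psi_0,\Phi_0$ with bounded support, lying in
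the domain of every power of $B$, such that
\begin{equation}\label{app0}
\|\Psi_0-\Psi_*\|_2+\|\nabla\Phi_0-(\vu_0-\vv_0)\|_2\le\eta.
\end{equation}
We may take $\Psi_0\in C_c^\infty(\Omega)$. For $\Phi_0$, first approximate by
some $\varphi\in C^\infty_c(\overline\Omega)$, and then put
$\Phi_0=\int j(\sigma)\cos(\sigma B)\varphi\,{\rm d}\sigma$, where $j$ is a
narrow even mollifier. This function is close to $\varphi$ in $W^{1,2}$, and its
support is bounded by finite speed of propagation.

\subsection{Dispersive estimate}

Let $(\Psi,\Phi)(\sigma,x)$, $\sigma\in\mathbb R$, solve the \emph{acoustic equation}
\begin{equation}\label{ac}
\partial_\sigma\Psi+\omega\Delta\Phi=0,\qquad\partial_\sigma\Phi+\Psi=0,\qquad
\nabla\Phi\cdot\vn|_{\partial\Omega}=0,
\end{equation}
with data $(\Psi_0,\Phi_0)$. The solution is smooth, and its support is bounded
for bounded $\sigma$. We use the classical fact that $\Delta_N$ has purely
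absolutely continuous spectrum on an exterior domain with smooth compact
boundary, see Wilcox \cite{Wi}.

\begin{Lemma}\label{L2}
The function $W=(\Psi,\nabla\Phi)$ is bounded in every $W^{n,2}(\Omega)$,
uniformly in $\sigma$, and $W(\sigma)\to0$ in $W^{1,4}\cap W^{1,\infty}(\Omega)$
as $\sigma\to\infty$.
\end{Lemma}

\begin{proof}
We have $\Psi+iB\Phi=e^{-i\sigma B}(\Psi_0+iB\Phi_0)$. Thus $B^n\Psi$ and
$B^{n+1}\Phi$ are bounded in $L^2$ for all $n\ge0$, and elliptic regularity gives
the first claim. By absolute continuity and the Riemann--Lebesgue lemma, $\Psi$
and $B\Phi$ tend to zero weakly in $L^2$. So does $\nabla\Phi$, because
$B\Phi\mapsto\sqrt\omega\,\nabla\Phi$ is a linear isometry. By Rellich's theorem,
$W(\sigma)\to0$ uniformly on bounded sets.

Let $\chi_1(\sigma)$ be smooth, equal to $0$ for $\sigma\le-1$ and to $1$ for
$\sigma\ge0$. Let $\chi_2(x)$ be smooth, equal to $0$ near
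$\mathbb R^3\setminus\Omega$ and to $1$ for large $|x|$. Each component of $W$
solves the wave equation in $\Omega$. Hence
$(\partial_\sigma^2-\omega\Delta)(\chi_1\chi_2W)$ is bounded on
$\mathbb R\times\mathbb R^3$ and vanishes outside a fixed ball $\{|x|\le L\}$. As
$\chi_1\chi_2W$ is the retarded potential of this function,
\[
|\chi_1\chi_2W(\sigma,x)|\le C\int_{|y|\le L}\frac{{\rm d}y}{|x-y|}\le\frac C{|x|}
\quad\mbox{for all }\sigma.
\]
Consequently $\|W(\sigma)\|_\infty\to0$. Interpolation with the $W^{n,2}$ bounds
finishes the proof.
\end{proof}

Set $(\Psi_\ep,\Phi_\ep)(t)=(\Psi,\Phi)(t/\ep)$. By Lemma \ref{L2}, the
$W^{1,4}\cap W^{1,\infty}$ norm of $(\Psi_\ep,\nabla\Phi_\ep)(t)$ is at most $C$
and tends to zero locally uniformly in $t\in(0,T]$. In particular, it tends to
zero in $L^2(0,T)$.

\subsection{Test functions}

With $T_\ep=\theta_\eta+\gamma\Psi_\ep$, define
\begin{equation}\label{test}
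\begin{gathered}
\vU=\Big(1-\frac\ep\omega F_\eta\Big)\vv+\nabla\Phi_\ep,\qquad
\Theta=\bt+\ep T_\ep,\\
p(r,\Theta)=p(\br_\ep,\bt)+\ep\br\,\Psi_\ep+\ep^2\br\,\Pi_\eta.
\end{gathered}
\end{equation}
Since $\bp_\vr>0$, the last equation determines $r$ near $\br$, and
$(r,\Theta,\vU)$ is a triple of test functions. By the implicit function theorem
and (\ref{p3}),
\begin{equation}\label{R}
R_\ep:=\frac{r-\br_\ep}\ep=\frac{\br\,\Psi_\ep-\bp_\vt T_\ep}{\bp_\vr}+O(\ep)
\quad\mbox{in }L^2\cap L^\infty(\Omega),\mbox{ uniformly in }t.
\end{equation}
By (\ref{split})--(\ref{app0}) and (\ref{R}), the triple $(R_\ep,T_\ep,\vU)(0)$
is within $c\eta$ of $(\vr_0^{(1)},\vt^{(1)}_0,\vu_0)$ in $L^2$. Writing
$\cE(t)=\cE_\ep(\vr,\vt,\vu\,|\,r,\Theta,\vU)(t)$, we obtain from (\ref{b1})
\begin{equation}\label{E0}
\limsup_{\ep\to0}\cE(0)\le c\eta^2.
\end{equation}

For $\ep$-dependent functions on $(0,T)\times\Omega$, write $g\sim h$ if
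\[
|g-h|\le C\quad\mbox{and}\quad\limsup_{\ep\to0}\int_0^T\|g-h\|_2\dt\le c\eta.
\]
This relation is preserved under multiplication by a function bounded by $c$.
Call a function \emph{tame} if its norm in $L^\infty(0,T;L^4\cap L^\infty)$ is at
most $C$. Thus $\vU$, $\nabla\vU$, $\nabla F$, $T_\ep$ and, by (\ref{p3}) and
(\ref{R}), $(r-\br)/\ep$ are tame. We use three rules.
\begin{itemize}
\item[(i)] A tame function times $\Psi_\ep$, $\nabla\Psi_\ep$, $\nabla\Phi_\ep$
or $\nabla^2\Phi_\ep$ is $\sim0$, by Lemma \ref{L2} and H\"older's inequality.
\item[(ii)] A function of size $O(\ep)$ in $L^\infty(0,T;L^2\cap L^\infty)$ is $\sim0$.
\item[(iii)] Each difference estimated in (\ref{app}) is $\sim0$.
\end{itemize}

\begin{Lemma}\label{L3}
Let $G=\vv\cdot\nabla F-\frac\omega\ep\Delta\Phi_\ep$. Then
\[
\frac{\Div\vU}\ep\sim-\frac G\omega,\qquad
\frac{D_t\Theta}\ep\sim\gamma G,\qquad
\frac{D_t\hat p}\ep\sim\br\,G,\qquad\vf\sim0.
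\]
\end{Lemma}

\begin{proof}
By (\ref{ac}) and rule (i), $D_t\Psi_\ep\sim-\frac\omega\ep\Delta\Phi_\ep$. Using
(\ref{EB}) and the three rules, we find
\begin{align*}
\ep^{-1}\Div\vU&=\ep^{-1}\Delta\Phi_\ep-\omega^{-1}\vv\cdot\nabla F_\eta\sim-G/\omega,\\
\ep^{-1}D_t\Theta&=D_t\theta_\eta+\gamma D_t\Psi_\ep
 \sim\partial_t\theta+\vv\cdot\nabla\theta-\tfrac{\gamma\omega}\ep\Delta\Phi_\ep=\gamma G,\\
\ep^{-1}D_t\hat p&=\br_\ep\vU\cdot\nabla F+\br D_t\Psi_\ep+\ep\br D_t\Pi_\eta\sim\br\,G.
\end{align*}
In the same way, $D_t\vU\sim\partial_t\vv+\vv\cdot\nabla\vv-\ep^{-1}\nabla\Psi_\ep$.
Finally, (\ref{test}) and $\nabla p(\br_\ep,\bt)=\ep\br_\ep\nabla F$ give
\[
\frac{\nabla\hat p}{\ep^2r}-\frac{\nabla F}\ep
=-\frac{R_\ep}r\nabla F+\frac{\br}r\Big(\frac{\nabla\Psi_\ep}\ep+\nabla\Pi_\eta\Big)
\sim\alpha\theta\nabla F+\frac{\nabla\Psi_\ep}\ep+\nabla\Pi.
\]
Here we used that $(\br/r-1)/\ep$ is tame and that, by (\ref{R}), $R_\ep$ equals
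$-\br\alpha\theta_\eta$ plus a constant multiple of $\Psi_\ep$ plus $O(\ep)$.
Adding the last two relations and using (\ref{EB}), we get $\vf\sim0$.
\end{proof}

\section{Convergence}\label{c}

We insert (\ref{test}) in (\ref{REI}). By (\ref{b1}) and (\ref{b3}), $\cE$ is
essentially bounded on $(0,T)$. Call a function of time \emph{admissible} if it
is bounded above by $k_\ep\cE+l_\ep$, where $k_\ep,l_\ep\ge0$ and
\[
\limsup_{\ep\to0}\int_0^Tk_\ep\dt\le c,\qquad
\limsup_{\ep\to0}\int_0^Tl_\ep\dt\le c\eta.
\]
We show that $I_1-\frac12\cD$, $I_2$, $I_3$ and $I_4-\frac12\cD$ are admissible.

Two observations will be used. First, (\ref{app}) and Lemmas \ref{L2} and
\ref{L3} give
\begin{equation}\label{c1}
\limsup_{\ep\to0}\int_0^T\Big(\|\nabla\vU\|_\infty+\|D_t\Theta\|_\infty
+\|\nabla T_\ep\|_\infty^2\Big)\dt\le c.
\end{equation}
Second, splitting into essential and residual parts and applying (\ref{b1}) and
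the Cauchy--Schwarz inequality, we get
\begin{equation}\label{c2}
\int_\Omega\Big(\vr|\vw|+\frac{|\vr-r|}\ep+\frac{|\vt-\Theta|}\ep\Big)|h|\dx
\le c\|h\|_2\sqrt\cE+c\ep\|h\|_\infty\cE.
\end{equation}
Since $\sqrt\cE\le1+\cE$, this integral is admissible whenever $h\sim0$.

\subsection{Viscous and heat conducting terms}

The bilinear form $(\mathbb A,\mathbb B)\mapsto\mathbb S(\vt,\mathbb A):\mathbb B$
is symmetric and nonnegative. Young's inequality, (\ref{tr}) and (\ref{b3})
therefore yield
\[
I_1-\frac12\cD\le c\int_\Omega(1+\vt^3)\big(\ep^a|\nabla\vU|^2+\ep^b|\nabla T_\ep|^2\big)\dx
\le C(\ep^a+\ep^b),
\]
because $\nabla\vU$ and $\nabla T_\ep$ are bounded by $C$ in $L^2\cap L^\infty$.

\subsection{Velocity dependent terms}

We have $I_2\le c\|\nabla\vU\|_\infty\cE+\int_\Omega\vr|\vw||\vf|\dx$. This is
admissible by (\ref{c1}), (\ref{c2}) and $\vf\sim0$.

\subsection{The entropy and the pressure}

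Linearize $p-\hat p$ and $\vr(s-\hat s)$ in $(\vr,\vt)$ at $(r,\Theta)$. By
Lemma \ref{L1}, both remainders are at most $cE$ in absolute value: use Taylor's
formula on $\mathcal K$ and (\ref{b2}) outside. Hence
\[
I_3\le c\big(\|\nabla\vU\|_\infty+\|D_t\Theta\|_\infty\big)\cE
-\int_\Omega\Big(\frac{\vr-r}\ep\,g_1+\frac{\vt-\Theta}\ep\,g_2\Big)\dx,
\]
where, with the derivatives of $p$ and $s$ taken at $(r,\Theta)$, Lemma \ref{L3} gives
\begin{align*}
g_1&=\frac1\ep\Big(\partial_\vr p\,\Div\vU+r\,\partial_\vr s\,D_t\Theta+\frac{D_t\hat p}r\Big)
 \sim\Big(-\frac{\partial_\vr p}\omega+\gamma r\,\partial_\vr s+\frac{\br}r\Big)G,\\
g_2&=\frac1\ep\Big(\partial_\vt p\,\Div\vU+r\,\partial_\vt s\,D_t\Theta\Big)
 \sim\Big(-\frac{\partial_\vt p}\omega+\gamma r\,\partial_\vt s\Big)G.
\end{align*}
By (\ref{id}), both coefficients of $G$ vanish at $(r,\Theta)=(\br,\bt)$. Each of
them is therefore $\ep$ times a tame function. Since
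$\ep G=\ep\vv\cdot\nabla F-\omega\Delta\Phi_\ep$, rules (i) and (ii) show that
$g_1\sim0$ and $g_2\sim0$. By (\ref{c1}) and (\ref{c2}), $I_3$ is admissible.

\subsection{The entropy convective term}

This is the only place where (A) or (B) is needed. Let $V=\{\vr<\delta\vt^2\}$.
In case (A) take $\delta=\br/(8\bt^2)$, and in case (B) decrease $\delta$ if
necessary so that $\delta\le\br/(8\bt^2)$. Then $V$ lies in the residual set. We
claim that
\[
|\vr(s-\hat s)|\le c\sqrt{\vr E}+c\,\vt^31_V.
\]
On the essential set this is immediate from (\ref{b1}). On the residual set,
$\vr|S(Z)-\hat s|\le c\sqrt{\vr E}$ by (\ref{b1}) and (\ref{b2}), while outside
$V$ we have $\vt^3\le\sqrt{\vr/\delta}\,\vt^2\le c\sqrt{\vr E}$. This proves the
claim. As $\ep^{-1}\int_V\vt^3|\vU|\dx\le C\ep\cE$, it follows that
\begin{equation}\label{c3}
I_4\le c\|\nabla T_\ep\|_\infty(\cE+Y_\ep).
\end{equation}

In case (B), the right-hand side is admissible by (\ref{c1}) and
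$\|\nabla T_\ep\|_\infty\le C$.

In case (A), (\ref{b1}) and (\ref{b3}) give
$\int_V(1+\vt^4)\dx\le c\ep^2\min\{1,\cE\}$, so that
$\|\vt^31_V\|_{6/5}\le c\ep^{5/3}\sqrt\cE$. Also
$\ep^a\|\mathbb D\vu\|_2^2\le c\cD$ by (\ref{tr}). Using (\ref{b4}) and
$a\le4/3$, we obtain
\[
Y_\ep\le c\ep^{2/3}\sqrt\cE\,(1+\|\mathbb D\vu\|_2)
\le c\sqrt\cE\,\big(\ep^{2/3}+\sqrt\cD\big).
\]
Young's inequality turns (\ref{c3}) into
\[
I_4-\tfrac12\cD\le c\big(1+\|\nabla T_\ep\|^2_\infty\big)\cE+\ep^{4/3},
\]
which is admissible by (\ref{c1}).

\subsection{Conclusion}

Inequality (\ref{REI}) now reads
$\cE(\tau)\le\cE(0)+\int_0^\tau(k_\ep\cE+l_\ep)\dt$. Gronwall's lemma and
(\ref{E0}) give $\limsup_{\ep\to0}\esssup_t\cE(t)\le c\eta$. By (\ref{b1}),
\begin{equation}\label{c4}
\limsup_{\ep\to0}\ \esssup_{t\in(0,T)}\Big(\|\sqrt\vr\,(\vu-\vU)\|_2^2
+\Big\|\frac{\vt-\bt}\ep-\theta_\eta-\gamma\Psi_\ep\Big\|_2^2\Big)\le c\eta.
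\end{equation}

Let $t_0>0$ and let $K\subset\overline\Omega$ be compact. By Lemma \ref{L2},
$\vU\to\vv$ and $\Psi_\ep\to0$ uniformly on $[t_0,T]\times\Omega$. By (\ref{m3}),
$\sqrt\vr\to\sqrt{\br}$ in $L^\infty(0,T;L^2(K))$. Thus (\ref{c4}) and
(\ref{app}) yield
\[
\limsup_{\ep\to0}\ \esssup_{t\in(t_0,T)}
\Big(\|\sqrt\vr\,\vu-\sqrt{\br}\,\vv\|_{L^2(K)}^2
+\Big\|\frac{\vt-\bt}\ep-\theta\Big\|_{L^2(K)}^2\Big)\le c\eta.
\]
The left-hand side does not depend on $\eta$, so it is zero. This is the strong
convergence in (\ref{m4}). The weak-$*$ convergence follows, since both families
are bounded in $L^\infty(0,T;L^2(\Omega))$ by (\ref{b3}). Theorem \ref{T} is
proved. \qed

\end{document}
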